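\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rs}{\rho_\star}

\begin{document}

\title{The Price of Purity in Team Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal who contracts with a team can sometimes earn more when the agents randomize. Babaioff, Feldman, and Nisan (2006) asked how much more, and named this ratio the price of purity. It was recently shown to be bounded for XOS rewards, but its value has remained unknown.

We determine it. For XOS rewards and combinatorial actions, the price of purity is exactly $\rs=3.146\ldots$, the larger root of $\rho-\ln\rho=2$. The value is the same for mixed, correlated, and coarse correlated equilibria. For large teams with binary actions, it is exactly $\ln4$. For binary actions and submodular rewards, we prove an upper bound of $9/8$, and we show that correlated equilibria can gain a factor approaching $27/25$.

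Our approach treats the agents' randomness as a hidden state. This lets us build on the pruning method that D\"utting, Li, Talgam-Cohen, and Wu (2026) developed for information disclosure.
\end{abstract}

\section{Introduction}

In a team contract, a principal promises each agent a share of a project's reward, and the agents choose costly actions that she cannot observe \citep{Holmstrom82,BFNW12,DEFK23}. Every contract defines a game, so its value depends on the solution concept. Most algorithmic work uses the principal's favorite \emph{pure} Nash equilibrium.

This choice has a cost. An agent who suspects that his colleagues may shirk is more likely to be pivotal, and will work for a smaller share. \citet{BFN10} found a two-agent submodular instance in which a mixed equilibrium beats all pure equilibria of all contracts by a factor of $1.0233$. They called the worst such factor the \emph{price of purity}, asked how large it can be, and conjectured a constant bound. \citet{DEFK25b} proved the conjecture for XOS rewards, a class containing the normalized monotone submodular functions. Their theorem allows combinatorial actions and coarse correlated equilibria, but it does not determine the constant.

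The constant matters. It tells the principal whether a randomized recommendation is worth organizing, and it is the factor by which a guarantee against the pure optimum may overstate an algorithm's performance. We find this constant in the model of \citet{DEFK25b}, and show that it is much smaller when actions are binary.

\subsection{Our Results}

Let $\OPT$ be the principal's highest utility over all contracts and their pure equilibria. Our upper bounds hold for coarse correlated equilibria (CCE), which include correlated and mixed Nash equilibria.

\paragraph{Binary Actions.}
When each agent either works or shirks, randomization is worth at most $12.5\%$ to the principal of a submodular team.

\medskip\noindent\textbf{Main Theorem 1} (Theorem~\ref{thm:sub})\textbf{.}
With binary actions and submodular rewards, no CCE of any contract gives the principal more than $\frac98\OPT$. Correlated equilibria can approach $\frac{27}{25}\OPT$.
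\medskip

For XOS rewards the gain is strictly larger. We find it exactly for \emph{large teams}, meaning that each agent's share is negligible compared with the principal's.

\medskip\noindent\textbf{Main Theorem 2} (Theorem~\ref{thm:xos})\textbf{.}
With binary actions and XOS rewards, the price of purity for large teams is $\ln4=1.386\ldots$, for both mixed equilibria and CCE.

\paragraph{General Actions.}
Let $\rs=3.146\ldots$ be the root of $\rho-\ln\rho=2$ that exceeds one.

\medskip\noindent\textbf{Main Theorem 3} (Theorem~\ref{thm:general})\textbf{.}
With combinatorial actions and XOS rewards, no CCE of any contract gives the principal more than $\rs\OPT$. Mixed equilibria of two-agent instances approach this bound.
\medskip

If each agent picks a single action from a menu, the price of purity is again $\rs$, and the lower bound holds even for coverage rewards.

\subsection{Intuition for the Three Bounds}

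To one agent, the random play of the others is an unknown state of the world. The three bounds reflect how expensive this state is to create and what it can hide.

With submodular rewards, the state is expensive. An agent becomes more pivotal only when his substitutes shirk, and those substitutes collect their shares even then. A pure equilibrium need not pay them. With XOS rewards, agents of negligible value can decide which additive clause attains the maximum, so the state is almost free. With many actions, the state can also conceal \emph{how} to cut corners. An agent who would take a shortcut if he knew the right one may prefer a costly action that always works.

\subsection{Our Techniques}

Our starting point is the Potential Lemma of \citet{DLTW26}. If an agent's marginal contribution is a $t$-fraction of a benchmark, they keep him with weight $t$ and delete him with weight $1-t$. This preserves his average share and loses at most a quarter of the benchmark. They apply this in each state of nature. We apply it to each team in the support of a CCE, which already gives a bound of $4/3$.

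Their constant is tight for states of nature, but not for states created by the agents. We capture the difference in an \emph{Intersection Lemma} (Lemma~\ref{lem:intersection}). It implies that an agent who usually works can have a volatile marginal only if the reward is well above the sum of the expected marginals. Agents who often shirk are handled by recovering their shares in the teams from which they are absent. A charging argument combines the two effects and gives $9/8$.

For XOS rewards, deleting an agent may lower the other marginals, and we replace the potential by one built from $r-1-\ln r$. For general actions, we scale the contract as in \citet{DEFK25b}, but integrate over all scales. We also use a deviation that their bound does not need: a dominant agent can play as he would on his own. Both matching lower bounds use agents of negligible cost to generate a hidden state.

\subsection{Related Work}

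The binary-action and combinatorial-action models are those of \citet{DEFK23} and \citet{DEFK25a}. \citet{BFN10} bound the price of purity by the number of agents for submodular technologies with identical costs, and by constants for some restricted families. Their $1.0233$ is the largest earlier lower bound we know of for submodular or XOS rewards.

The closest work is \citet{DEFK25b}. Their upper bound covers general actions, so by Theorem~\ref{thm:general} its constant is at least $\rs$. They also show that the gap is unbounded for general rewards and $\Omega(\sqrt n)$ for subadditive rewards with $n$ agents. \citet{EFMS26} prove the matching $O(\sqrt n)$ bound. \citet{CBCG24} allow the contract itself to be random, whereas ours is deterministic.

\citet{DLTW26} compare full disclosure of an exogenous state with optimal disclosure. Their extension to mixed equilibria allows mixing on both sides of this comparison, and does not address the price of purity.

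\section{Model}

\paragraph{Actions and Rewards.}
The agents $i\in[n]$ have disjoint finite sets of actions. Agent $i$ chooses a subset $S_i$ of his actions and pays a nonnegative additive cost $c_i(S_i)$. The profile $S=\bigcup_iS_i$ produces the reward $f(S)$, where $f$ is nonnegative and monotone. We write $S_{-i}=S\setminus S_i$. In the \emph{single-choice} variant, $|S_i|\le1$. With \emph{binary actions}, agent $i$ has one action, of cost $c_i$, and we view $S$ as a team of agents.

The reward is \emph{submodular} if the marginal value of an action cannot increase when other actions are added. Theorem~\ref{thm:sub} allows $f(\emptyset)>0$. The reward is \emph{XOS} if it is the maximum of finitely many nonnegative additive functions, called \emph{clauses}. Scaling all rewards and costs by a common factor changes no ratio, so we do not require $f\le1$.

\paragraph{Contracts and Equilibria.}
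Under a contract $\alpha\in[0,1]^n$, agent $i$ has utility $\alpha_if(S)-c_i(S_i)$. A distribution over profiles is a CCE if, for each agent $i$ and each fixed choice $T_i$,
\[
\E[\alpha_if(S)-c_i(S_i)]\ \ge\ \E[\alpha_if(T_i\cup S_{-i})]-c_i(T_i).
\]
It is a correlated equilibrium if this also holds conditionally on $S_i$. A CCE is a mixed Nash equilibrium if it is a product distribution, and a pure equilibrium if it is a point mass. Throughout,
\[
\sigma=1-\sum_i\alpha_i\qquad\text{and}\qquad F=\E f(S),
\]
so the principal's utility is $\sigma F$. The price of purity of a class of instances and equilibria is the supremum of $\sigma F/\OPT$. In upper bounds we may assume $\sigma F>0$.

\section{Structural Insights}

This section concerns binary actions. For a distribution over teams, define
\[
p_i(S)=f(S)-f(S\setminus\{i\}),\qquad x_i=\Pr[i\in S],\qquad y_i=\E\,p_i(S).
\]
The cheapest way to make a team $T$ a pure equilibrium pays $c_i/p_i(T)$ to each member with $c_i>0$, and nothing to anyone else. In a CCE, the deviation of always shirking gives
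\begin{equation}\label{eq:drop}
\alpha_iy_i\ge c_ix_i .
\end{equation}
This is the \emph{dropout stability} of \citet{DEFK25b}. Our upper bounds for binary actions use no other equilibrium condition.

For submodular rewards it is standard that $\sum_iy_i\le F$. The next lemma strengthens this by giving more weight to marginals that are rarely large.

\begin{lemma}[Intersection Lemma]\label{lem:intersection}
Let $f$ be submodular, and fix any distribution over teams. Put $\pi_i(r)=\Pr[p_i(S)>r]$ and, with $0/0=0$,
\[
V_i=\int_0^\infty\frac{\pi_i(r)}{\pi_i(r)+1-x_i}\,dr .
\]
Then $V_i\ge y_i$ for every $i$, and $\sum_iV_i\le F$.
\end{lemma}

\begin{proof}
The first claim follows from $\pi_i(r)\le x_i$. For the second, draw independent teams $S^1,S^2,\ldots$. Let $K_i\in\{0,1,\ldots,\infty\}$ be the number of draws before the first one that omits $i$. Set $v_i=\max_{k\le K_i}p_i(S^k)$, with $v_i=0$ if $K_i=0$. We have $v_i>r$ exactly when a draw with $p_i>r$ precedes all draws that omit $i$. Thus $\E v_i=V_i$.

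List the members of $S^1$ by nonincreasing $K_i$. For each $k\le K_i$, all predecessors of $i$ belong to $S^1\cap\dots\cap S^k$. By submodularity, the marginal of $i$ with respect to his predecessors is at least $v_i$. These marginals sum to at most $f(S^1)$. Taking expectations proves the lemma.
\end{proof}

\section{Purity with Submodular Rewards}

\begin{theorem}\label{thm:sub}
With binary actions and submodular rewards, every CCE of every contract satisfies $\sigma F\le\frac98\OPT$. The constant cannot be replaced by one below $\frac{27}{25}$, even for correlated equilibria and coverage rewards.
\end{theorem}

\paragraph{Overview of the Proof.}
Pruning a team in the support of the CCE gives a lower bound on $\OPT$. We choose the benchmark shares so that an absent agent returns to the principal a share proportional to his expected pruning loss. After a weighted average over teams, each agent's loss is then, to first order, multiplied by his probability of working. Lemma~\ref{lem:intersection} bounds the sum of these discounted losses. Contracts with one dominant share need a separate short argument.

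\subsection{A Refined Potential Lemma}

Define the nonincreasing function
\[
h(t)=\begin{cases}1/4,&0\le t\le1/2,\\ t(1-t),&1/2\le t\le1,\\ 0,&t\ge1.\end{cases}
\]
It is concave on $[0,1]$ and satisfies $t(1-t)\le h(t)\le(1-t)_+$. The Potential Lemma of \citet{DLTW26} charges every agent a quarter of his benchmark. We adapt their proof to charge only an $h(t)$-fraction.

\begin{lemma}\label{lem:potential}
Let $f$ be submodular and let $S$ be a team. For each $i\in S$ with $c_i>0$, fix a share $\kappa_i>0$, put $d_i=c_i/\kappa_i$, and choose $0\le t_i\le p_i(S)/d_i$. Let all sums range over these agents. If $0\le b\le1-\sum_i\kappa_i$, then
\[
\OPT\ \ge\ b\Big(f(S)-\sum_id_ih(t_i)\Big)-\sum_ic_ih(t_i)+\sum_ic_i(t_i-1)_+ .
\]
\end{lemma}

\begin{proof}
Reserve the share $\kappa_i$ for each $i$. We never delete agents with zero cost or with $t_i\ge1$. The others are processed in any order. We maintain a team $T$, a set $R$ of unprocessed agents, and an unreserved share $B\ge0$, starting with $T=S$ and $B=b$. The potential is
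\[
\Phi=Bf(T)-\sum_{j\in R}(B+\kappa_j)\,d_jh(t_j).
\]

\emph{Step 1: Each agent can be processed without decreasing $\max\{\Phi,0\}$.}
Deleting $i\in R$ adds $\kappa_i$ to $B$. If $\Phi\le0$, delete him. Otherwise, write
\[
\Phi=BX-Y-(B+\kappa_i)d_ih(t_i),\quad
X=f(T)-\sum_{j\in R\setminus\{i\}}d_jh(t_j),\quad
Y=\sum_{j\in R\setminus\{i\}}c_jh(t_j).
\]
Since $\Phi>0$ and $Y\ge0$, we have $X>0$. Let $t=p_i(T)/d_i$. Submodularity gives $t\ge t_i$.

If $t\ge1$, keep $i$ at share $\kappa_i$, which gives potential $BX-Y\ge\Phi$. If $t=0$, delete him, which gives $(B+\kappa_i)X-Y\ge\Phi$. If $0<t<1$, keeping him at share $\kappa_i/t$ and deleting him give, respectively,
\[
\Phi^{\rm keep}=(B+\kappa_i-\kappa_i/t)X-Y,\qquad
\Phi^{\rm del}=(B+\kappa_i)(X-td_i)-Y.
\]
Since $t(1-t)\le h(t_i)$,
\[
t\,\Phi^{\rm keep}+(1-t)\,\Phi^{\rm del}=BX-Y-(B+\kappa_i)\,d_i\,t(1-t)\ge\Phi .
\]
Take the better option. If it is to keep $i$, then $\Phi^{\rm keep}>0$ and $X>0$ show that the new value of $B$ is positive.

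\emph{Step 2: The final team gives the bound.}
At the end $\Phi=Bf(T)\ge0$, so $Bf(T)$ is at least the initial potential. Deletions only raise marginals, so all reserved shares still suffice. An agent with $t_i\ge1$ needs at most $\kappa_i/t_i$. As $f(T)\ge p_i(T)\ge t_id_i$, lowering his share to this amount saves the principal at least $\kappa_i(1-1/t_i)\,t_id_i=c_i(t_i-1)$. Adding these savings to $Bf(T)$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sub}}

\paragraph{Preprocessing.}
We prove the upper bound for every contract and distribution satisfying \eqref{eq:drop}. First lower each share to the least value allowed by \eqref{eq:drop}. Then, if some agent has $y_i<\alpha_iF/(\sigma+\alpha_i)$, remove him from every team and set his share to zero. This preserves \eqref{eq:drop} by submodularity, and raises the utility to $(\sigma+\alpha_i)(F-y_i)$. Repeat both operations until there is no one to remove, and rescale so that $F=1$. Now
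\begin{equation}\label{eq:pre}
\alpha_iy_i=c_ix_i\qquad\text{and}\qquad y_i\ge\frac{\alpha_i}{\sigma+\alpha_i}.
\end{equation}

For the rest of the upper bound, $i$ ranges over agents with $\alpha_i>0$. These are exactly the agents with $c_ix_i>0$. Let $\E_i$ denote expectation conditional on $i\in S$, and define
\[
t_i=\frac{x_ip_i(S)}{y_i}=\frac{\alpha_ip_i(S)}{c_i},\qquad
\ell_i=y_i\,\E_ih(t_i),\qquad g_i=y_i\,\E_i(t_i-1)_+ .
\]
Since $\E_it_i=1$, we have $g_i=y_i\E_i(1-t_i)_+\ge\ell_i$. Also $\ell_i\le y_i/4$, so $N:=\sum_i\ell_i\le1/4$.

Fix shares $\kappa_i\ge\alpha_i$. For any team $S$ in the support and any $0\le b\le1-\sum_{i\in S}\kappa_i$, Lemma~\ref{lem:potential} gives
\begin{equation}\label{eq:state}
\OPT\ge bX-Y^-+Y^+,
\end{equation}
where $X=f(S)-\sum_{i\in S}d_ih(t_i)$, $Y^-=\sum_{i\in S}c_ih(t_i)$, and $Y^+=\sum_{i\in S}c_i(t_i-1)_+$. By \eqref{eq:pre},
\begin{equation}\label{eq:means}
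\E X=1-\sum_i\frac{\alpha_i\ell_i}{\kappa_i},\qquad
\E Y^-=\sum_i\alpha_i\ell_i,\qquad \E Y^+=\sum_i\alpha_ig_i .
\end{equation}
Taking $\kappa=\alpha$ and $b=\sigma$ yields
\begin{equation}\label{eq:easy}
\OPT\ge\sigma(1-N)\ge\tfrac34\sigma .
\end{equation}
To improve on this, we charge each agent's losses to the quantity $V_i$ of Lemma~\ref{lem:intersection}. Appendix~\ref{app:charge} proves the required inequality.

\begin{lemma}\label{lem:charge}
Let $\psi(a)=\max\{a,9a^2\}$. For every $i$,
\[
V_i\,\psi(\ell_i/V_i)+8x_i\ell_i+\tfrac{99}{4}\big(\ell_i-\tfrac34g_i\big)_+\le V_i .
\]
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sub}]
Put $G=\sum_ix_i\ell_i$ and $\Delta=\frac{11}4\sum_i(\ell_i-\frac34g_i)_+$. The function $\psi$ is convex, $\psi(0)=0$, and $\sum_iV_i\le1$. Summing Lemma~\ref{lem:charge} and applying Jensen's inequality therefore gives
\begin{equation}\label{eq:budget}
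\psi(N)+8G+9\Delta\le1 .
\end{equation}

\emph{Case 1: $\alpha_i\le\frac{11}4\sigma$ for all $i$.}
Choose $\kappa_i=\max\{\alpha_i,\sigma\ell_i\}$, and let $\eta=\sum_i(\kappa_i-\alpha_i)/\sigma\in[0,N]$. For either value of $\kappa_i$, we have $\alpha_i\ell_i/\kappa_i=\ell_i-(\kappa_i-\alpha_i)/\sigma$. Hence $\E X=1-N+\eta$. For a team $S$, set
\[
\beta=1-\eta+\sum_{i\notin S}\ell_i .
\]
This lies between $\beta_0=1-\eta\ge\frac34$ and $\beta_1=1-\eta+N$, and has mean $\beta_1-G$. We may take $b=\sigma\beta$ in \eqref{eq:state}, because
\[
1-\sum_{i\in S}\kappa_i=\sigma(1-\eta)+\sum_{i\notin S}\kappa_i\ge\sigma\beta .
\]
Multiply \eqref{eq:state} by $\beta_0\beta_1/\beta$. This multiplier lies in $[\beta_0,\beta_1]$. It is also at most $\beta_0+\beta_1-\beta$, since $(\beta-\beta_0)(\beta_1-\beta)\ge0$. Thus
\[
(\beta_0+\beta_1-\beta)\,\OPT\ge\sigma\beta_0\beta_1X-\beta_1Y^-+\beta_0Y^+ .
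\]
For each $i$,
\[
\beta_1\ell_i-\beta_0g_i=N\ell_i-\beta_0(g_i-\ell_i)\le\ell_i-\tfrac34g_i .
\]
By \eqref{eq:means} and the case assumption, $\E[\beta_1Y^--\beta_0Y^+]\le\sigma\Delta$. Taking expectations, we obtain
\[
(1-\eta+G)\,\frac{\OPT}{\sigma}\ \ge\ (1-\eta)\big(1-(N-\eta)^2\big)-\Delta\ \ge\ 1-\eta-(N-\eta)^2-\Delta .
\]
The last expression is at least $\frac89(1-\eta+G)$ exactly when
\[
\eta+9(N-\eta)^2+8G+9\Delta\le1 .
\]
On $[0,N]$, the convex function $\eta+9(N-\eta)^2$ has maximum $\psi(N)$. So this inequality follows from \eqref{eq:budget}.

\emph{Case 2: Some agent, say agent $1$, has $\alpha_1>\frac{11}4\sigma$.}
Then $\sigma<\frac4{15}$, and \eqref{eq:pre} gives $y_1>\frac{11}{15}$. Let $P=p_1(\{1\})$. By submodularity, $P\ge p_1(S)$ for all $S$, so $P\ge y_1/x_1\ge c_1$. Hiring agent $1$ alone shows that $\OPT\ge P-c_1$. Consequently,
\[
y_1(t_1-1)\le x_1(\OPT+c_1)-y_1\le\OPT-(1-\alpha_1)y_1\le\OPT-\sigma y_1 .
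\]
The left side has conditional mean zero, so the right side is nonnegative and bounds $g_1$. Writing $r=\OPT/\sigma$, we get $\ell_1\le\sigma(r-y_1)\le\frac4{15}(r-\frac{11}{15})$. The other $\ell_i$ sum to at most $(1-y_1)/4\le\frac1{15}$. Now \eqref{eq:easy} gives $r\ge\frac{14}{15}-\frac4{15}(r-\frac{11}{15})$, that is, $r\ge\frac{254}{285}>\frac89$.
\end{proof}

\paragraph{Lower Bound.}
In our example, the mediator occasionally leaves a single agent to carry the project.

\begin{proposition}
There are coverage instances with binary actions and correlated equilibria for which $\liminf_{n\to\infty}\sigma F/\OPT\ge\frac{27}{25}$.
\end{proposition}

\begin{proof}
Take $n\ge33$ agents of cost $c=3/(11n^2)$. Let $f(\emptyset)=0$ and $f(S)=3+|S|/n$ otherwise. A team of $zn\ge2$ agents yields at most $(1-3z/11)(3+z)\le100/33$. A singleton has reward $3+1/n\le100/33$. Hence $\OPT\le100/33$.

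Recommend the whole team with probability $3/5$, and a uniformly random singleton otherwise. Then $x_i=(3+2/n)/5$ and $y_i=(9+2/n)/(5n)$. Set $\alpha_i=cx_i/y_i$. An agent told to work is indifferent. An agent told to shirk would add only $1/n\le y_i/x_i$ by working, so he obeys as well. Finally, $\sigma\to10/11$ and $F\to18/5$, and $\frac{36}{11}\cdot\frac{33}{100}=\frac{27}{25}$.
\end{proof}

\subsection{Computational Implications}

For binary actions and monotone submodular rewards, \citet{DLTW26} give a deterministic polynomial-time algorithm that uses value queries and finds a contract and a pure equilibrium of utility at least $\OPT/2.311$. By Theorem~\ref{thm:sub}, its output is a $2.6$-approximation to the best CCE of any contract.

\section{Purity in Large XOS Teams}

\begin{theorem}\label{thm:xos}
With binary actions and XOS rewards, every CCE of every contract satisfies
\[
\big(\sigma-\max_i\alpha_i\big)F\le(\ln4)\,\OPT .
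\]
There are instances with mixed Nash equilibria for which $\max_i\alpha_i/\sigma\to0$ and $\sigma F/\OPT\to\ln4$.
\end{theorem}

Here and in the next section, let $\Gamma(r)=r-1-\ln r$ for $r\ge1$, and $\Gamma(r)=0$ for $r\le1$. This function is convex and nondecreasing. In both upper bounds we divide rewards and costs by an arbitrary number larger than $\OPT$. It then suffices to bound the left side by the claimed constant under the assumption $\OPT<1$.

Following \citet{DEFK23}, we weight the agents by $w_i=\sqrt{c_i}$. Write $W(T)=\sum_{i\in T}w_i$ and $c(T)=\sum_{i\in T}c_i$.

\begin{lemma}\label{lem:log}
If $\OPT<1$, then $2\Gamma(f(S))\le W(S)^2+c(S)$ for every team $S$.
\end{lemma}

\begin{proof}
Suppose that $\Phi(T)=2\Gamma(f(T))-W(T)^2-c(T)$ is positive at $S$. Delete agents for as long as some deletion does not decrease $\Phi$. The resulting team $T$ has $\Phi(T)>0$, and hence $f(T)>1$. Deleting $i\in T$ would lower $W(T)^2+c(T)$ by exactly $2w_iW(T)$. By convexity, therefore,
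\[
\Gamma'(f(T))\,p_i(T)>w_iW(T).
\]
The share $w_i^2/p_i(T)$ of a positive-cost agent is thus below $\Gamma'(f(T))\,w_i/W(T)$. The shares sum to at most $\Gamma'(f(T))=1-1/f(T)$. So $T$ yields utility at least $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xos}]
\emph{Upper bound.}
Each $p_i(S)$ is at most the weight of $i$ in a clause attaining $f(S)$. Hence $\sum_iy_i\le F$. By Cauchy--Schwarz, $W(S)^2\le(1-\sigma)\sum_{i\in S:\,c_i>0}c_i/\alpha_i$ for every $S$ in the support. Thus \eqref{eq:drop} gives
\[
\E\,W(S)^2\le(1-\sigma)F,\qquad \E\,c(S)\le\sum_i\alpha_iy_i\le F\max_i\alpha_i .
\]
Lemma~\ref{lem:log} and Jensen's inequality now imply $(\sigma-\max_i\alpha_i)F\le F-2\Gamma(F)$. The right side is maximized at $F=2$, where it equals $\ln4$.

\emph{The instance.}
Let $\gamma=\Gamma(2)=1-\ln2$, and define $\varphi:[0,1]\to[1,2]$ by $\Gamma(\varphi(z))=\gamma z^2$. For $z>0$,
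\begin{equation}\label{eq:ode}
\big(1-1/\varphi(z)\big)\,\varphi'(z)=2\gamma z .
\end{equation}
The inequality $2\Gamma(r)\le(r-1)^2$ shows that $\sqrt\Gamma$ is concave on $[1,2]$, so $\varphi$ is convex. It also gives $z\varphi'=2\Gamma(\varphi)\varphi/(\varphi-1)\le\varphi$, so $\varphi(z)/z$ is nonincreasing. Since $\varphi'(1)=4\gamma<3/2$, convexity gives $\varphi(z)\ge2z+(1-z)/2$.

Fix $m\ge2$, let $k$ be large, and put $\nu=(m-1)k$ and $\varepsilon=3/(\nu k)$. There are $m$ groups $Z_1,\ldots,Z_m$ of $k$ \emph{workers} each, and every worker has cost $2\gamma/\nu^2$. There are also $m$ \emph{selectors} $s_1,\ldots,s_m$ of cost zero. For a team $T$, let $\nu z_j$ be its number of workers outside $Z_j$. Define
\begin{align*}
P_j(T)&=\varphi(z_j)\,\one\{z_j>0\}+(2j/\nu)\,\one\{s_j\in T\},\\
L_j(T)&=(2-1/\nu)\,z_j+\varepsilon\,|T\cap Z_j|+(2j/\nu)\,\one\{s_j\in T\},
\end{align*}
and let $f$ be the maximum of these $2m$ functions. The first term of $P_j$ is XOS: for each nonempty set of $z\nu$ workers outside $Z_j$, use the clause that spreads $\varphi(z)$ evenly over the set. This is valid because $\varphi$ increases and $\varphi(z)/z$ does not. Hence $f$ is XOS.

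\emph{Pure equilibria.}
Suppose that $f(T)=P_j(T)$ for some $j$, and write $z=z_j$. If $z\le1/\nu$, the reward is at most $1+o(1)$ as $k\to\infty$. Otherwise, each of the $z\nu$ workers outside $Z_j$ has marginal at most $\varphi'(z)/\nu$. By \eqref{eq:ode}, they need a total share of at least $1-1/\varphi(z)$, so the utility is at most $1+2m/\nu$.

In the remaining case, $f(T)=L_j(T)>P_j(T)$ for some $j$. If $z_j=0$, the reward is $o(1)$. Otherwise, $\varepsilon|T\cap Z_j|>(1-z_j)/2+z_j/\nu\ge1/\nu$. The workers in $T\cap Z_j$ have marginals at most $\varepsilon$. Together they need a share of at least $2\gamma/(\nu^3\varepsilon^2)=2\gamma k^2/(9\nu)$, which exceeds $1$ for large $k$. Thus $\OPT\le1+o(1)$.

\emph{A mixed equilibrium.}
Let all workers work. Let $s_j$, who is unpaid and indifferent, work with probability $1/j$. The largest index $j$ of a working selector is uniform on $[m]$, and the reward is $L_j=2+2(j+1)/\nu$. If a worker outside $Z_j$ shirks, $L_j$ falls by $\mu=(2-1/\nu)/\nu<2/\nu$. All the other functions are at most $2+2j/\nu$, so his marginal is $\mu$. Hence every worker is willing to work for the share $2\gamma/(\nu^2\mu(1-1/m))=O(1/\nu)$. As $k\to\infty$, we get $F\to2$ and $\sigma\to1-\gamma\,m^2/(m-1)^2$. Letting $m\to\infty$ gives $\sigma F\to2(1-\gamma)=\ln4$.
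\end{proof}

\section{Purity with General Actions}

\begin{theorem}\label{thm:general}
With XOS rewards, every CCE of every contract satisfies $\sigma F\le\rs\OPT$. No smaller constant is valid, even for mixed Nash equilibria of two agents. Both claims also hold in the single-choice variant, where coverage rewards suffice for the lower bound.
\end{theorem}

\subsection{The Upper Bound}

Assume $\OPT<1$. The next lemma rests on the fact that a contract induces a weighted potential game \citep{DDPP24,DEFK25a}.

\begin{lemma}\label{lem:envelope}
Let $J$ be a nonempty set of agents with weights $\lambda_i>0$ that sum to one. Define
\[
U(b)=\max_T\Big\{bf(T)-\sum_{i\in J}c_i(T_i)/\lambda_i\Big\},
\]
where $T$ ranges over profiles in which only agents of $J$ act. Then $U(0)=0$, and $U(b)-U(a)\le\ln\frac{1-a}{1-b}$ for $0\le a\le b<1$.
\end{lemma}

\begin{proof}
Pay $b\lambda_i$ to each $i\in J$ and nothing to the others. A deviation by $i\in J$ changes his utility by $\lambda_i$ times the change in the objective. So every maximizer $T$ is a pure equilibrium, and $f(T)\le1/(1-b)$. The function $U$ is continuous and piecewise linear with slope $f(T)$. Integrating proves the inequality. At $b=0$ the empty profile is optimal.
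\end{proof}

Fix a CCE. For each profile $S$, choose a clause $f^S$ that attains $f(S)$. Put $v_i=\E f^S(S_i)$ and $\bar c_i=\E\,c_i(S_i)$, and write $v(J)$ and $\alpha(J)$ for sums over $J$. Then $v([n])=F$ and $\E f(\bigcup_{i\in J}S_i)\ge v(J)$. As in \citet{DEFK25b}, the deviation to the empty set gives $\bar c_i\le\alpha_iv_i$.

\begin{lemma}\label{lem:group}
Let $\chi(v)=\Gamma(v)/v$. If $v(J)\ge1$, then $\alpha(J)\ge\chi(v(J))$.
\end{lemma}

\begin{proof}
For $\delta>0$, let $z=\alpha(J)+\delta|J|$ and $\lambda_i=(\alpha_i+\delta)/z$. Evaluate the objective of Lemma~\ref{lem:envelope} at $\bigcup_{i\in J}S_i$ and average. This gives $(b-z)\,v(J)\le U(b)\le-\ln(1-b)$. Take $b=1-1/v(J)$ and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}]
Suppose that $\sigma F>\rs$. Lemma~\ref{lem:group} with $J=[n]$ gives $\sigma F\le1+\ln F$, so $F>8.5$.

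\emph{Case 1: Some agent, say agent $1$, has $a:=F-v_1\le3/2$.}
Use Lemma~\ref{lem:envelope} with $J=\{1\}$. Agent $1$ can deviate to a set attaining $U(\alpha_1)$. By monotonicity of $f$, this shows $U(\alpha_1)\le\alpha_1F-\bar c_1$. Also $U(b)\ge bv_1-\bar c_1$ for all $b\ge0$. Put $X=(1-\alpha_1)F\ge\sigma F$ and $b=1-1/v_1$. Since $(1-\alpha_1)v_1=X(1-a/F)>1$, we have $b>\alpha_1$. The lemma gives $X-a-1\le\ln\big(X(1-a/F)\big)$, and hence
\begin{equation}\label{eq:dominant}
X-\ln X\le1+a-a/F .
\end{equation}
If $a\le1$, this contradicts $X>\rs$.

If $a>1$, Lemma~\ref{lem:group} applied to the other agents gives $X>\rs+\chi(a)F$. To the right of $\rs$, the function $X-\ln X$ has slope above $0.68$. So \eqref{eq:dominant} implies
\[
a-1>0.68\,\chi(a)F+a/F\ge2\sqrt{0.68\,\Gamma(a)} .
\]
However, $\Gamma(a)/(a-1)^2=\int_0^1\frac{r\,dr}{1+r(a-1)}$ decreases in $a$, so it is at least $4\Gamma(3/2)>0.378$. As $4\cdot0.68\cdot0.378>1$, this is a contradiction.

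\emph{Case 2: $F-v_i>3/2$ for all $i$.}
The agents can be split into two groups of value at least $3/2$ each. If some $v_i\ge3/2$, let $i$ form one group. Otherwise, add agents to a group until its value first reaches $3/2$; this value is below $3$. By Lemma~\ref{lem:group}, $1-\sigma\ge\chi(a)+\chi(F-a)$ for some $a\in[3/2,F/2]$.

The derivative $\chi'(v)=(\ln v)/v^2$ increases up to $\sqrt e$ and then decreases, and $\chi'(3/2)>\chi'(4)$. Thus $\chi'(a)\ge\chi'(F/2)\ge\chi'(F-a)$ throughout $[3/2,F/2]$, and the sum is smallest at $a=3/2$. Let $k=F-3/2$. Since $\chi(3/2)>0.063$,
\[
\rs\Big(1-\frac{3}{2F}\Big)<\sigma k\le1+\ln k-0.063\,k .
\]
Using $\ln k\le\ln F-\frac3{2F}$ and $\frac32(\rs-1)<3.22$, we get
\[
\rs<1.0945+\ln F-0.063F+3.22/F .
\]
The derivative of the right side has the sign of $F-0.063F^2-3.22$. Its maximum over $F\ge8.5$ is therefore attained in $[11.3,11.4]$, and is at most $1.0945+\ln11.4-0.063\cdot11.3+3.22/11.3<3.11$. This is again a contradiction.
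\end{proof}

\subsection{Tightness}

We start from an equal-revenue ladder of actions, in the style of \citet{DRT19}. \citet[Appendix~C]{DLTW26} duplicate the lower rungs of such a ladder so that the useful copy depends on a state of nature. In our instance a second agent chooses the state. To keep the reward XOS, a wrong guess forfeits only that agent's contribution.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}]
Fix $\delta>0$ and $1<\rho<\rs$. Choose $m$ with $\rho-\ln\rho<2-1/m$. Let $r_k=(1+\delta)^k$, and let $F=r_K$ for a large $K$.

Agent $2$ has actions $o_1,\ldots,o_m$, each of cost $1/F^2$. Agent $1$ has a \emph{safe} action $e^\star$, of level $K$ and cost $\Gamma(F)$. For $1\le k<K$ and $j\in[m]$, he also has a \emph{shortcut} $e_{k,j}$, of level $k$ and cost $\Gamma(r_k)$. For each shortcut $e_{k,j}$, one clause gives weight $r_k-1$ to $e_{k,j}$ and weight $1$ to $o_j$. For each $j$, another clause gives weight $F-1$ to $e^\star$ and weight $1$ to $o_j$. All other weights are zero.

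\emph{Pure equilibria.}
If agent $1$ does nothing, the reward is at most $1$. Otherwise, let $k$ be the highest level he uses, and let $\iota\in\{0,1\}$ indicate whether agent $2$ acts. The reward is at most $r_k-1+\iota$, and agent $1$ pays at least $\Gamma(r_k)$. He could instead obtain reward $r_{k-1}-1+\iota$ at cost $\Gamma(r_{k-1})$. For $k=1$ he does nothing. For $k>1$ he takes one shortcut of level $k-1$, matched to an action of agent $2$ if there is one. Equilibrium therefore requires
\[
\alpha_1(r_k-r_{k-1})\ge\Gamma(r_k)-\Gamma(r_{k-1})=r_k-r_{k-1}-\ln(1+\delta).
\]
This gives $(1-\alpha_1)r_k\le1+\delta$, so $\OPT\le1+\delta$.

\emph{A mixed equilibrium.}
Set $\alpha_1=1-\rho/F$ and $\alpha_2=2/F^2$. Agent $1$ plays $\{e^\star\}$, and agent $2$ plays a uniformly random singleton. The reward is $F$, so the principal receives $\rho-2/F$. Agent $2$ is best-responding, since his first action adds $1$ to the reward and further actions add nothing.

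Agent $1$ has utility $\alpha_1F-\Gamma(F)=1+\ln F-\rho$. Adding shortcuts to $e^\star$ does not raise the reward. Consider a deviation with highest level $k<K$, where $k=0$ stands for the empty set. Its utility is at most $r_k-\Gamma(r_k)=1+\ln r_k$, so it is unprofitable if $r_k\le Fe^{-\rho}$.

If $r_k>Fe^{-\rho}$ and $K$ is large, then $r_k-r_{k-1}\ge1$ and $\Gamma(r_k)\ge1$. A deviation with $q\ge1$ shortcuts of level $k$ has expected reward $r_k-1+q/m$ and cost at least $q\,\Gamma(r_k)$. Its utility is therefore at most
\[
\alpha_1r_k-\Gamma(r_k)-\alpha_1(1-1/m)\ \le\ \ln(F/\rho)-\alpha_1(1-1/m),
\]
where we used $\max_r\{\alpha_1r-\Gamma(r)\}=-\ln(1-\alpha_1)$. This is at most $1+\ln F-\rho$ provided that $\rho-\ln\rho\le1+\alpha_1(1-1/m)$, which holds for large $K$. So the profile is a mixed Nash equilibrium. Its ratio to $\OPT$ is at least $(\rho-2/F)/(1+\delta)$, which can be made arbitrarily close to $\rs$.

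\emph{The single-choice variant.}
Keep the actions and costs. Let the reward be the measure covered in the disjoint union of a half-line and $m$ unit blocks. Action $o_j$ covers block $j$, and $e^\star$ covers $[0,F-1]$. If $r_k\ge m$, then $e_{k,j}$ covers $[0,r_k-m]$ and all blocks except block $j$. If $r_k<m$, it covers $[0,r_k-1]$. On single-choice profiles, the rewards are as before, except that a mismatched shortcut with $r_k<m$ now yields $r_k$. Both arguments remain valid once $Fe^{-\rho}\ge m$.
\end{proof}

\section{Conclusion}

The price of purity for XOS rewards is $\rs$ in general, and $\ln4$ for large teams with binary actions. For binary submodular teams, the worst-case gain from correlation lies between $8\%$ and $12.5\%$.

We have not found the exact value in this last case. Our lower bound there uses correlation, so for mixed equilibria the range is now $[1.0233,\,1.125]$. Two other questions remain open. Does the bound $\ln4$ hold for binary XOS teams of every size? And is the price of purity below $\rs$ for submodular rewards when agents may combine their actions freely?

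\section*{AI Methodology}

The results and text of this paper were produced by an AI model. The proofs have not been checked by a proof assistant.

\appendix

\section{Proof of Lemma~\ref{lem:charge}}\label{app:charge}

We fix an agent, omit his index, and condition all probabilities on his working. Let $q=\Pr[t<1]$ and $L=\E(1-t)_+=\E(t-1)_+$. If $q=0$, then $\ell=0$ and the lemma holds. Otherwise $0<q<1$, since $\E t=1$. Put
\[
z=xq<1,\qquad \theta=\max\big\{\tfrac12,\ \E[t\mid t<1]\big\}<1 .
\]
Then $L\ge q(1-\theta)$, and concavity of $h$ on $[0,1]$ gives $\E h(t)\le q\theta(1-\theta)$.

\paragraph{Step 1: Reduction to Two Variables.}
Let $Q(r)=\Pr[t>r]$, so that $\int_0^\infty Q=1$. A change of variables in the definition of $V$ gives
\[
\frac Vy=\int_0^\infty\frac{Q}{1-x+xQ}\,dr=1+\int_0^\infty\frac{xQ(1-Q)}{1-x+xQ}\,dr .
\]
For $r\ge1$ we have $Q\le1-q$, so the last integrand is at least $Q\,xq/(1-z)$. For $r<1$ we have $Q\ge1-q$, so it is at least $(1-Q)\,x(1-q)/(1-z)$. Both $\int_1^\infty Q$ and $\int_0^1(1-Q)$ equal $L$. Therefore
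\[
\frac Vy\ge1+\frac{xL}{1-z}\ge\frac{1-z\theta}{1-z}.
\]
Let $w=(1-\theta)(1-z)/(1-z\theta)$, so that $y(1-\theta)\le wV$. Since $\ell\le yq\theta(1-\theta)$ and $g\ge yq(1-\theta)$,
\[
\ell\le\theta wV,\qquad x\ell\le z\theta wV,\qquad \big(\ell-\tfrac34g\big)_+\le\big(\theta-\tfrac34\big)_+wV .
\]
It remains to prove
\begin{equation}\label{eq:two}
\psi(\theta w)+8z\theta w+\tfrac{99}4\big(\theta-\tfrac34\big)_+w\le1 .
\end{equation}

\paragraph{Step 2: The Range $\theta\le3/4$.}
Put $a=\theta w$ and $r=\sqrt{1-z}$. By Cauchy--Schwarz,
\[
\frac1a=\frac1{\theta r^2}+\frac1{1-\theta}\ge\Big(\frac1r+1\Big)^2,
\qquad\text{so}\qquad a\le\frac{r^2}{(1+r)^2}\le\frac14 .
\]
Suppose that $a\le1/6$, so $\psi(a)\le1/4$. With $\tau=(\sqrt5-1)/2$ and $C=(5\sqrt5-11)/2<0.091$,
\[
C(1+r)-r^2(1-r)=(r-\tau)^2(r+2\tau-1)\ge0 .
\]
Hence $8za\le8r^2(1-r)/(1+r)\le8C<3/4$, and \eqref{eq:two} follows.

If $1/6\le a\le1/4$, then $\psi(a)=9a^2\le\frac{15}4a-\frac38$. So it suffices to show $(\frac{47}4-8r^2)\,r^2\le\frac{11}8(1+r)^2$. Eight times the difference of the two sides is
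\[
64r^4-83r^2+22r+11=(4r-3)^2(4r^2+6r+1)+(9r^2-8r+2),
\]
which is positive because the last quadratic has negative discriminant.

\paragraph{Step 3: The Range $\theta>3/4$.}
Since $w\le1-\theta$, we have $\psi(\theta w)\le w\max\{1,9\theta^2(1-\theta)\}\le\frac{81}{64}w$. Next, $\frac1w=\frac1{1-\theta}+\frac1{1-z}-1$. The AM--GM inequality gives
\[
\frac1{1-z}-8z\theta=\frac1{1-z}+8\theta(1-z)-8\theta\ge2\sqrt{8\theta}-8\theta\ge2.6-5\theta .
\]
The last inequality holds at $\theta=3/4$ and $\theta=1$, and hence in between by concavity. Applying AM--GM once more,
\[
\frac1w-8z\theta-\frac{99}4\Big(\theta-\frac34\Big)\ \ge\ \frac1{1-\theta}+\frac{119}4(1-\theta)-9.5875\ \ge\ \sqrt{119}-9.5875\ >\ 1.32\ >\ \frac{81}{64}.
\]
Multiplying by $w$ proves \eqref{eq:two}. \qed

\end{document}
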